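\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\HS}{\mathrm{HS}}
\DeclareMathOperator{\Tr}{Tr}
\numberwithin{equation}{section}

\begin{document}

\title[The rank of mass--supercritical Lieb--Thirring optimizers]{The rank of optimizers for the mass--supercritical Lieb--Thirring and Hardy--Lieb--Thirring inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
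We prove that the mass--supercritical Lieb--Thirring and Hardy--Lieb--Thirring inequalities have optimizers, and that every optimizer is a multiple of a finite-rank projection. This holds in every dimension, for every admissible power of the Laplacian, and for every exponent $q$ strictly between the endpoints. It settles the remaining two-dimensional case of the supercritical conjecture of Duong, Le, Nam and Nguyen. Near the mass--critical exponent $q_c$ the rank is $O((q-q_c)^{-d})$, with an extra logarithm if $d=1$. Near the Sobolev exponent, the Lieb--Thirring optimizers have rank one.
\end{abstract}
\maketitle

\section{Introduction}

In its kinetic form, the Lieb--Thirring inequality \cite{LT76} is the bound
\begin{equation}\label{eq:LT}
\Tr(-\Delta\gamma)\ge K_{\rm LT}(d)\int_{\R^d}\rho_\gamma^{1+2/d}
\end{equation}
for operators $0\le\gamma\le1$ on $L^2(\R^d)$ with density $\rho_\gamma(x)=\gamma(x,x)$. On rank-one projections it is the mass--critical Gagliardo--Nirenberg inequality, and a basic question is whether a higher rank does better. Lieb and Thirring conjectured that it does not when $d\le2$. For $d=1$ this was proved in the recent preprints \cite{RS26,OAI26}. For $d\ge3$, Frank, Gontier and Lewin \cite{FGL21,FGL25} showed that no finite-rank operator is optimal. Related finite-rank problems for the fractional Laplacian and the Hardy operator are studied in \cite{CY26} and \cite{CGW25}.

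The same question can be asked with $1+2/d$ replaced by another exponent $q$. The mass--subcritical case $q<1+2/d$ was studied by Gontier, Lewin and Nazar \cite{GLN21}. In the mass--supercritical case $1+2/d<q<d/(d-2)_+$, the relevant inequality is
\begin{equation}\label{eq:super}
\|\gamma\|_{\rm op}^{1-\theta}\big(\Tr(-\Delta\gamma)\big)^\theta\ge C\|\rho_\gamma\|_{L^q},\qquad\theta=\frac{d(q-1)}{2q}.
\end{equation}
Hong, Kwon and Yoon \cite{HKY19} proved that it has optimizers, and that they have finite rank if $d\ge3$ and $q>1+(2d+4)/d^2$. Duong, Le, Nam and Nguyen \cite{DLNN25} obtained finite-rank optimizers in the whole supercritical range when $d\ge3$. They also treated $(-\Delta)^s$, with or without the critical Hardy potential, for $0<s\le1$ and $s<d/2$. The supercritical half of their Conjecture 1.1 is the following.

\begin{conjecture}[\cite{DLNN25}]\label{con}
For $d\ge2$ and every supercritical $q$, inequality \eqref{eq:super} has an optimizer of finite rank, and the ranks of its optimizers are bounded.
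\end{conjecture}

The case $d=2$ was left open. Both \cite{HKY19} and \cite{DLNN25} bound the rank through the Cwikel--Lieb--Rozenblum (CLR) inequality, which fails when $2s\ge d$.

In this paper we prove Conjecture \ref{con} and remove the restrictions on $d$ and $s$. We also determine the structure of all optimizers and estimate how their rank depends on $q$. The new input is a decay estimate that comes directly from minimality.

\section{Main results}

\subsection{Finite rank in the whole supercritical range}

We treat the two inequalities together. Let $d\ge1$ and $\cL=(-\Delta)^s-\nu|x|^{-2s}$, where
\begin{equation}\label{eq:par}
\text{either}\quad s>0,\ \nu=0,\qquad\text{or}\quad 0<s<\frac d2,\ \ 0<\nu\le\cC_{d,s}:=2^{2s}\frac{\Gamma(\frac{d+2s}4)^2}{\Gamma(\frac{d-2s}4)^2}.
\end{equation}
Here $(-\Delta)^s$ has symbol $|\xi|^{2s}$, and $\cC_{d,s}$ is the sharp Hardy constant, so $\cL\ge0$. We write $\cL[u]$ for the closure of the quadratic form defined on $H^s(\R^d)$, and $Q$ for its domain.

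For a bounded operator $\gamma\ge0$ and an orthonormal basis $\{e_j\}$, put
$$
\rho_\gamma=\sum_j|\gamma^{1/2}e_j|^2,\qquad\cE(\gamma)=\Tr(\cL\gamma)=\sum_j\cL[\gamma^{1/2}e_j]\in[0,\infty].
$$
These quantities do not depend on the basis, and $\gamma^{1/2}$ may be replaced by any $G$ with $GG^*=\gamma$. We do not assume that $\gamma$ is compact. For
\begin{equation}\label{eq:q}
q_c:=1+\frac{2s}d<q<q^*:=\frac d{(d-2s)_+},\qquad\theta=\frac{d(q-1)}{2sq},
\end{equation}
we consider the inequality
\begin{equation}\label{eq:main}
\|\gamma\|_{\rm op}^{1-\theta}\,\cE(\gamma)^\theta\ge K^\theta\|\rho_\gamma\|_{L^q}
\end{equation}
with its sharp constant $K=K(q)$. An optimizer is an operator $\gamma\neq0$ with $\cE(\gamma)<\infty$ for which equality holds.

\begin{theorem}[All optimizers have finite rank]\label{thm:1}
Assume \eqref{eq:par} and \eqref{eq:q}.
\begin{itemize}
\item[(i)] We have $K>0$, and \eqref{eq:main} has an optimizer.
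\item[(ii)] After a dilation and multiplication by a constant, every optimizer has the form $\gamma=\sum_{j=1}^N|u_j\rangle\langle u_j|$, where $N<\infty$ and the orthonormal functions $u_j\in Q$ solve
$$
(\cL-\rho_\gamma^{q-1})u_j=-\mu_ju_j,\qquad j=1,\dots,N.
$$
The numbers $-\mu_1\le\dots\le-\mu_N<0$ are all the negative eigenvalues of $\cL-\rho_\gamma^{q-1}$, and $0$ is not an eigenvalue.
\item[(iii)] For each $\bar q\in(q_c,q^*)$ there is $C=C(d,s,\nu,\bar q)$ such that, for $q_c<q\le\bar q$, the rank of every optimizer satisfies
$$
N\le\begin{cases}C(q-q_c)^{-d}&\text{if }d\ge2,\\ C(q-q_c)^{-1}\log\big(2+(q-q_c)^{-1}\big)&\text{if }d=1.\end{cases}
$$
\end{itemize}
\end{theorem}

The case $s=1$, $\nu=0$ gives Conjecture \ref{con}. Theorems 2.1 and 2.2 of \cite{DLNN25} correspond to $s\le1$, $s<d/2$ and $\nu\in\{0,\cC_{d,s}\}$. Even in that range, the rate in (iii), the absence of zero modes, and the fact that every optimizer is a multiple of a projection go beyond those theorems.

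The proof of (iii) cuts an optimizer along a sphere of radius $R$. Since $q>q_c$, the inequality is strictly better for the two pieces than for the whole. Hence the energy of the outer piece is controlled by the localization error, and we show that this error is of surface order for every $s>0$. Iteration gives $\int_{|x|>R}\rho_\gamma^q\lesssim R^{-d(q-1)}$. This makes $\rho_\gamma^{q-1}$ a short-range potential precisely because $q>q_c$. The iteration over exterior regions is in the spirit of Solovej's work on the ionization problem \cite{Sol03}.

\subsection{The rank in special regimes}

The next result shows that the rank can be one, but also that it can be arbitrarily large.

\begin{theorem}\label{thm:2}
Assume \eqref{eq:par} and \eqref{eq:q}.
\begin{itemize}
\item[(i)] Let $2s<d$ and $\nu<\cC_{d,s}$. If $q$ is close enough to $q^*$, then every optimizer has rank one. Thus $K^\theta$ is the sharp constant $C$ in the Gagliardo--Nirenberg inequality $\cL[u]^\theta\|u\|_{L^2}^{2(1-\theta)}\ge C\|u\|_{L^{2q}}^2$.
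\item[(ii)] Let $s=1$, $d\ge3$ and $\nu=0$. The smallest rank of an optimizer tends to infinity as $q\downarrow q_c$.
\item[(iii)] Let $\nu=0$ and $s>d/2+m$ for an integer $m\ge1$. For every $q$, every optimizer has rank at least $\binom{d+m}{d}$. In particular, the Gagliardo--Nirenberg constant is never sharp in \eqref{eq:main}.
\end{itemize}
\end{theorem}

\begin{remark}
For $d=s=1$, the sharp inequalities of \cite{OAI26} already imply, by the duality of Section \ref{sec:ex}, that the optimizers have rank one. We do not use that result.
\end{remark}

\begin{remark}
We do not know whether the exponent $d$ in Theorem \ref{thm:1}(iii) is optimal. Nor do we know whether the rank is always one when $d=2$ and $s=1$. By the proof of Theorem \ref{thm:2}(ii), this would imply the two-dimensional Lieb--Thirring conjecture. The mass--subcritical half of \cite[Conjecture 1.1]{DLNN25}, which goes back to \cite{GLN21}, is not addressed here.
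\end{remark}

\noindent\textbf{Organization of the paper.} Sections \ref{sec:1} and \ref{sec:2} contain the proofs of Theorems \ref{thm:1} and \ref{thm:2}. An eigenvalue count and a localization formula are proved in Appendices \ref{app:count} and \ref{app:IMS}.

\medskip
\noindent\textbf{Notations and conventions.} We write $\|\cdot\|_r$ for the norm of $L^r(\R^d)$, and $\cL_0,\cE_0$ for $\cL,\cE$ with $\nu=0$. Let $\cK=\{0\le\gamma\le1:\cE(\gamma)<\infty\}$ and
$$
p=\frac q{q-1},\qquad\kappa=p-\frac d{2s}=p(1-\theta)\in(0,1),\qquad a=q\theta=1+\eps,\qquad\eps=\frac d{2s}(q-q_c).
$$
We fix $\bar q\in[q,q^*)$. Unless stated otherwise, the constants $c,C>0$ depend only on $d,s,\nu,\bar q$.

If $f_i$ are smooth functions whose supports have bounded overlap and $|\partial^\alpha f_i|\le C_\alpha w^{-|\alpha|}$, then
\begin{equation}\label{eq:loc}
\sum_i\cL_0[f_iu]\le C\big(\cL_0[u]+w^{-2s}\|u\|_2^2\big).
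\end{equation}
This follows from the Leibniz rule for integer $s$, and by interpolation in general.

\section{Proof of Theorem \ref{thm:1}}\label{sec:1}

\subsection{Existence of optimizers}\label{sec:ex}

Fix $s'$ such that $r:=d/(2s')$ satisfies $\max\{1,d/2s\}<r<\bar q/(\bar q-1)$. Then $s'<s$, $2s'<d$ and $r<p$. We have
\begin{equation}\label{eq:Frank}
\cL+E\ge cE^{1-s'/s}(-\Delta)^{s'}\qquad\text{for all }E>0.
\end{equation}
This is Young's inequality if $\nu=0$, and \cite[Theorem 1.2]{Fra09} otherwise. Hence $Q\subset H^{s'}\subset L^{2q}$, and the last embedding is locally compact. In particular, every $0\le V\in L^p$ is relatively form compact with respect to $\cL$.

Let $-\mu_1(V)\le-\mu_2(V)\le\dots$ be the negative eigenvalues of $\cL-V$, completed by zeros, and let $S(V)=\sum_j\mu_j(V)$. We argue as in \cite{Fra09}. By \eqref{eq:Frank} and the CLR inequality for $(-\Delta)^{s'}$ \cite{Cwi77},
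\begin{equation}\label{eq:weak}
\#\{j:\mu_j(V)>E\}\le CE^{\frac d{2s}-r}\int(V-E/2)_+^r\le CE^{-\kappa}\int V^p.
\end{equation}
Therefore $\mu_j(V)\le Cj^{-1/\kappa}\|V\|_p^{1/(1-\theta)}$. Since $\kappa<1$, the sharp constant $\Lambda$ in
$$
S(V)\le\Lambda\|V\|_p^{1/(1-\theta)}
$$
is finite. We call $V\ne0$ a maximizer if equality holds.

The variational principle gives $S(V)=\sup_{\gamma\in\cK}\big(\int V\rho_\gamma-\cE(\gamma)\big)$. Optimizing over $V$, and then over $\gamma$, shows that $x\mapsto Kx^{1/\theta}$ and $y\mapsto\Lambda y^{1/(1-\theta)}$ are Legendre conjugate on $[0,\infty)$. Thus $K>0$, and for $\gamma\in\cK$,
\begin{equation}\label{eq:chain}
\cE(\gamma)-\int V\rho_\gamma\ge K\|\rho_\gamma\|_q^{1/\theta}-\|V\|_p\|\rho_\gamma\|_q\ge-\Lambda\|V\|_p^{1/(1-\theta)}.
\end{equation}
For $V\neq0$, both inequalities are equalities if and only if $\gamma$ is an optimizer with $\|\gamma\|_{\rm op}=1$ and
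\begin{equation}\label{eq:V}
V=V_\gamma:=\frac K\theta\,\|\rho_\gamma\|_q^{1/\theta-q}\rho_\gamma^{q-1}.
\end{equation}
Note that $V_\gamma$ determines $\rho_\gamma$, because $\|V_\gamma\|_p=\frac K\theta\|\rho_\gamma\|_q^{1/\theta-1}$.

We also need the uniform bounds
\begin{equation}\label{eq:K}
c\le K(q)\le C\qquad\text{for }q_c<q\le\bar q.
\end{equation}
The upper bound comes from a fixed trial function. For the lower bound, integrate the first inequality of \eqref{eq:weak} in $E$, using $r<1+d/2s$. This gives $S(V)\le C\int V^{1+d/2s}$, and hence $\int\rho_\gamma^{q_c}\le C\cE(\gamma)$ on $\cK$. Now apply H\"older's inequality between $q_c$ and $\bar q$.

\begin{lemma}[Existence of optimizers]\label{lem:ex}
There is a maximizer $V$, and $\one(\cL-V<0)$ is an optimizer for \eqref{eq:main}.
\end{lemma}

\begin{proof}
Constants may depend on $q$ in this proof. We work with potentials, as in \cite{FGL25}. As in \cite{DLNN25}, escape to infinity is excluded by a comparison with $\nu=0$.

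By scaling, there are $V_n\ge0$ with $\|V_n\|_p=1$ and $S(V_n)\to\Lambda$. Let $u_{n,j}$ be orthonormal eigenfunctions for $-\mu_j(V_n)$, with $u_{n,j}=0$ if $\mu_j(V_n)=0$. They are bounded in $Q$, since $\cL[u_{n,j}]\le\|u_{n,j}\|_{2q}^2\le(\cL[u_{n,j}]/K)^\theta$. Moreover,
\begin{equation}\label{eq:tail}
\sum_{j>J}\mu_j(V_n)\le CJ^{1-1/\kappa}.
\end{equation}

\noindent\textbf{Step 1} (No vanishing). By \eqref{eq:tail}, $\mu_1(V_n)\ge c$. The Sobolev inequality on unit cubes and \eqref{eq:loc} give
$$
c\le\int V_n|u_{n,1}|^2\le C\sup_y\|V_n\|_{L^r(B(y,1))}\|u_{n,1}\|_{H^{s'}}^2.
$$
Since $1<r<p$, interpolation yields points $y_n$ with $\int_{B(y_n,1)}V_n\ge c$.

If $\nu=0$, we translate and set $\cL_n=\cL_\infty=\cL$. If $\nu>0$ and $\{y_n\}$ has a bounded subsequence, we do not translate and again set $\cL_n=\cL_\infty=\cL$. In the remaining case, $|y_n|\to\infty$, we translate $y_n$ to the origin and set
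$$
\cL_n=\cL_0-\nu|x+y_n|^{-2s},\qquad\cL_\infty=\cL_0.
$$
Along a subsequence, $V_n\rightharpoonup V\ne0$ in $L^p$, and $u_{n,j}\rightharpoonup u_j$ in $H^{s'}$ for every $j$.

\medskip
\noindent\textbf{Step 2} (Splitting). Let $v_{n,j}=u_{n,j}-u_j$. We claim that
\begin{equation}\label{eq:split}
\cL_n[u_{n,j}]=\cL_\infty[u_j]+\cL_n[v_{n,j}]+o(1).
\end{equation}
If $\cL_n=\cL$, this follows from weak convergence in $Q$. In the remaining case, $\cL_n\phi\to\cL_0\phi$ in $L^2$ for all $\phi\in C_c^\infty$. Hence $|\langle\cL_0\phi,u_j\rangle|\le C\cL_0[\phi]^{1/2}$, so $u_j\in H^s$. Since $0\le\cL_n\le\cL_0$, we may approximate $u_j$ in $H^s$ by such $\phi$. We find that $\cL_n[u_j,u_{n,j}]$ and $\cL_n[u_j]$ both tend to $\cL_0[u_j]$, which proves \eqref{eq:split}.

Next, $v_{n,j}\to0$ in $L^{2q}_{\rm loc}$, and so $u_jv_{n,j}\to0$ in $L^q$. For fixed $R$ it follows that
$$
\int V_n|u_{n,j}|^2=\int V|u_j|^2+\int_{|x|>R}V_n|v_{n,j}|^2+o(1).
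$$
For fixed $J$, the Gram matrices of $(u_j)_{j\le J}$ and $(v_{n,j})_{j\le J}$ add up to that of $(u_{n,j})_{j\le J}$, up to $o(1)$. Thus $\sum_{j\le J}|u_j\rangle\langle u_j|\le1$ and $\sum_{j\le J}|v_{n,j}\rangle\langle v_{n,j}|\le1+o(1)$.

Let $S_\infty$ and $\Lambda_\infty\le\Lambda$ be the quantities associated with $\cL_\infty$. By the variational principle and weak lower semicontinuity of the norm,
$$
\limsup_{n\to\infty}\sum_{j\le J}\mu_j(V_n)\le S_\infty(V)+\Lambda\Big(1-\int_{|x|<R}V^p\Big)^{1/\kappa}.
$$

\noindent\textbf{Step 3} (Conclusion). Let $J,R\to\infty$ and use \eqref{eq:tail}. With $\alpha=\int V^p\in(0,1]$ we get
$$
\Lambda\le S_\infty(V)+\Lambda(1-\alpha)^{1/\kappa}\le\Lambda_\infty\alpha^{1/\kappa}+\Lambda(1-\alpha)^{1/\kappa}.
$$
Since $1/\kappa>1$, this forces $\alpha=1$ and $S_\infty(V)=\Lambda$. If $\nu>0$ and $\cL_\infty=\cL_0$, then adding the Hardy potential gives $S(V)>S_\infty(V)=\Lambda$, which is impossible. Hence $V$ is a maximizer.

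The projection $\gamma_J$ onto the first $J$ eigenfunctions of $\cL-V$ satisfies $\cE(\gamma_J)\le\int V\rho_{\gamma_J}\le(\cE(\gamma_J)/K)^\theta$. Therefore $\one(\cL-V<0)\in\cK$, and this operator gives equality throughout \eqref{eq:chain}.
\end{proof}

\subsection{Structure of the optimizers}

The following is a convexity argument of the ``no unfilled shell'' type \cite{BLLS94,FGL25}.

\begin{lemma}[Spectral decomposition]\label{lem:EL}
Let $\gamma$ be an optimizer with $\|\gamma\|_{\rm op}=1$, and let $H=\cL-V_\gamma$. Then $\gamma=\one(H<0)$ and $\ker H=\{0\}$.
\end{lemma}

\begin{proof}
By \eqref{eq:chain}, $\gamma$ minimizes
$$
\gamma'\mapsto\cE(\gamma')-\int V_\gamma\rho_{\gamma'}=\Tr(H_+\gamma')-\Tr(H_-\gamma')
$$
over $\cK$, where $H_-$ is trace class. Hence $\one(H<0)\le\gamma\le\one(H\le0)$.

Every $\gamma'\in\cK$ between these two projections is also a minimizer, so it gives equality in \eqref{eq:chain}. Then $V_{\gamma'}=V_\gamma$, and therefore $\rho_{\gamma'}=\rho_\gamma$. The choice $\gamma'=\one(H<0)$ shows that $\gamma=\one(H<0)$. If $Hu=0$ and $\|u\|_2=1$, the choice $\gamma'=\gamma+|u\rangle\langle u|$ gives a contradiction.
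\end{proof}

Since $1/\theta\ne q$, a dilation makes $V_\gamma=\rho_\gamma^{q-1}$. Thus Theorem \ref{thm:1}(ii) will follow from (iii).

\subsection{Decay of the optimizers}

From now on we use another normalization. After a dilation, the optimizer $\gamma\in\cK$ and its density $\rho$ satisfy
\begin{equation}\label{eq:norm}
\int\rho^q=1,\qquad\cE(\gamma)=K,\qquad V:=V_\gamma=\frac K\theta\rho^{q-1}.
\end{equation}
Put $\sigma=2s-d/p=2s\kappa/p$, so that $\sigma\ge c$, and
$$
g_k=\max\Big\{1,\frac1{\eps(k+1)}\Big\}.
$$

\begin{lemma}[Decay]\label{lem:decay}
There are $x_0\in\R^d$ and $R_0>0$ such that $R_0^\sigma\|V\|_p\le C\eps^{-2s}$ and, with $R_k=2^kR_0$,
$$
y_k:=R_k^\sigma\|V\|_{L^p(|x-x_0|>R_k)}\le Cg_k^{2s}e^{-c\eps k}\qquad\text{for all }k\ge0.
$$
\end{lemma}

\begin{proof}
For a center $x_0$, to be chosen in Step 2, define
$$
M(R)=\int_{|x-x_0|>R}\rho^q,\qquad T(R)=\frac1K\inf_\phi\cE(\phi\gamma\phi).
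$$
The infimum is over smooth $0\le\phi\le1$ with $\phi=1$ on $\{|x-x_0|\ge R\}$. Inequality \eqref{eq:main} says that $\cE(\gamma')\ge K(\int\rho_{\gamma'}^q)^{1/a}$ for $0\le\gamma'\le1$. Consequently,
\begin{equation}\label{eq:MT}
M(R)\le M(R)^{1/a}\le T(R)\le1.
\end{equation}

\noindent\textbf{Step 1} (A recursive inequality). Fix $n\in\mathbb N$ and an admissible $\phi$, and take $\chi,\eta$ from Lemma \ref{lem:IMS}. Put
$$
\beta=\int\eta^{2q}\rho^q\le M(R),\qquad\delta=\int_{\{\chi\eta\ne0\}}\rho^q,\qquad e=\frac{\cE(\eta\gamma\eta)}K.
$$
Since $x^{1/a}\ge x$ on $[0,1]$, we have
$$
\cE(\chi\gamma\chi)\ge K\int\chi^{2q}\rho^q\ge K(1-\beta-\delta).
$$
Also $e\ge T(2R)$ and $\beta=\beta^{1/a}\beta^{\eps/a}\le eM(R)^{\eps/a}$. Therefore
$$
\big(1-M(R)^{\eps/a}\big)T(2R)\le e-\beta\le\delta+\frac{\cE(\chi\gamma\chi)+\cE(\eta\gamma\eta)-\cE(\gamma)}K.
$$
By Lemma \ref{lem:IMS}, \eqref{eq:K} and \eqref{eq:MT}, and after taking the infimum over $\phi$,
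$$
\big(1-M(R)^{\eps/a}\big)T(2R)\le\frac CnT(R)+Cn^{d-1+2s}R^{-2s}.
$$
Choosing $n$ to be a large multiple of $1/h$, rounded up, we obtain
\begin{equation}\label{eq:rec}
T(2R)\le2^{-2s-2}\,T(R)+Ch^{-d-2s}R^{-2s}\qquad\text{whenever }0<h\le1-M(R)^{\eps/a}.
\end{equation}

\noindent\textbf{Step 2} (The core). Choose $b>0$ such that every ball of radius $2b$ carries at most half of $\int\rho^q$, while some ball of radius $4b$ carries more than half. Cover the latter by balls of radius $b$. This gives a center $x_0$ with
$$
M(b)\le1-c_0,\qquad M(2b)\ge\tfrac12,
$$
where $c_0=c_0(d)>0$. In particular, $h=c\eps$ is allowed in \eqref{eq:rec} for all $R\ge b$. At $R=b$ we get $\frac12\le\frac14+C\eps^{-d-2s}b^{-2s}$. Hence $b\le R_0$, where
$$
R_0^{2s}:=C_1\eps^{-d-2s}
$$
with a suitable constant $C_1$. Since $\sigma=2s(1-\theta)$ and $(d+2s)(1-\theta)\le2s$, we have $R_0^\sigma\|V\|_p\le C\eps^{-2s}$.

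\medskip
\noindent\textbf{Step 3} (Iteration). Let $X_k=2^{2sk}T(R_k)$. Then $X_0\le1$, and \eqref{eq:rec} with $h=c\eps$ gives $X_{k+1}\le X_k/4+C$. Thus
\begin{equation}\label{eq:first}
M(R_k)\le T(R_k)\le C2^{-2sk}.
\end{equation}
Together with $M(R_k)\le1-c_0$, this yields $M(R_k)\le e^{-c(k+1)}$. We may therefore use \eqref{eq:rec} again, now with $h=c/g_k$:
$$
X_{k+1}\le X_k/4+C(\eps g_k)^{d+2s}.
$$
Since $g_j\le(k-j+1)g_k$ for $j\le k$, and $\eps g_k\ge1/(k+1)$, it follows that $X_k\le C(\eps g_k)^{d+2s}$. Equivalently, $R_k^{2s}T(R_k)\le Cg_k^{d+2s}$. Finally, by \eqref{eq:norm}, \eqref{eq:MT}, \eqref{eq:first} and $a-\kappa\ge\eps$,
$$
y_k^p\le CR_k^{2s\kappa}T(R_k)^a\le C\big(R_k^{2s}T(R_k)\big)^\kappa\,T(R_k)^\eps\le Cg_k^{(d+2s)\kappa}2^{-2s\eps k}.
$$
Since $(d+2s)\kappa\le2sp$, the lemma follows.
\end{proof}

\subsection{Conclusion of Theorem \ref{thm:1}}

By Lemma \ref{lem:EL}, the rank $N$ of $\gamma$ is the number of negative eigenvalues of $\cL-V$. We bound it using Lemma \ref{lem:count}, where $D$ and $Y_k$ are introduced. Let
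$$
W=\eps^{-d}+\sum_{k\ge0}g_k^de^{-c\eps k}.
$$
Then $W\le C\eps^{-d}$ if $d\ge2$, and $W\le C\eps^{-1}\log(2+1/\eps)$ if $d=1$.

\medskip
\noindent\textbf{Case 1:} $\nu=0$. Translate so that $x_0=0$, and take $D=R_0$. Then $Y_k\le y_k$ for $k\ge0$, and $Y_k\le C\eps^{-2s}2^{-\sigma|k|}$ for $k<0$. Hence $\sum_kY_k^{d/2s}\le CW$.

\medskip
\noindent\textbf{Case 2:} $\nu>0$, so that $2s<d$. H\"older's inequality on $B(x_0,R_0)$ and on the dyadic shells around $x_0$ gives $\int V^{d/2s}\le CW$.

Let $j\ge0$ be the smallest integer with $|x_0|\le R_j$, and take $D=2R_j$. For $k\ge0$, the set $\{|x|>2^kD\}$ lies outside $B(x_0,R_{j+k})$, so $Y_k\le Cy_{j+k}$. For $k\le-4$ we have $Y_k\le C\eps^{-2s}2^{-\sigma|k|}$. Indeed, for $j\le1$ this follows from the bound on $R_0^\sigma\|V\|_p$. For $j\ge2$ it follows from the bound on $y_{j-2}$, because the ball $\{|x|<D/8\}$ then lies outside $B(x_0,R_{j-2})$.

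\medskip
In both cases, $Y_k\le C\eps^{-2s}e^{-c\eps|k|}$ for $|k|\ge4$. The hypothesis of Lemma \ref{lem:count} therefore holds with some $k_0\le C\eps^{-1}\log(2+1/\eps)$. We conclude that $N\le C(k_0+W)$, which is (iii). Together with Lemmas \ref{lem:ex} and \ref{lem:EL}, this proves Theorem \ref{thm:1}. \qed

\section{Proof of Theorem \ref{thm:2}}\label{sec:2}

We keep the normalization \eqref{eq:norm}, and let $N$ be the rank of $\gamma$.

\subsection{Rank one near the Sobolev exponent}

Since $\nu<\cC_{d,s}$, the sharp constant $S_*$ in $\cL[u]\ge S_*\|u\|_{2q^*}^2$ is positive. As $q\uparrow q^*$ we have $\theta\to1$, and testing \eqref{eq:main} with rank-one operators gives $\limsup K(q)\le S_*$.

Fix $q_0\in(q_c,q^*)$. By \eqref{eq:main} at $q_0$, the integral $\int\rho^{q_0}$ stays bounded. Since $q-a\to0$, H\"older's inequality gives
$$
\int\rho^a\le\Big(\int\rho^{q_0}\Big)^{\frac{q-a}{q-q_0}}\le1+o(1).
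$$
Since $V^{d/2s}=(K/\theta)^{d/2s}\rho^a$, we obtain, uniformly over all optimizers,
\begin{equation}\label{eq:Vsmall}
\|V\|_{d/2s}\le S_*+o(1).
\end{equation}

Suppose that $N\ge2$. Then the range of $\gamma$ contains real functions $f_1,f_2$ that are orthonormal for the form $\cL$, and $\int Vf_i^2>1$. Let $F=f_1^2+f_2^2$. Average the Sobolev inequality for $f_1\cos\omega+f_2\sin\omega$, raised to the power $q^*$, over $\omega$. This gives
$$
\lambda\|F\|_{q^*}\le\frac1{S_*},\qquad\lambda:=\Big(\frac1{2\pi}\int_0^{2\pi}|\cos\omega|^{2q^*}d\omega\Big)^{1/q^*}.
$$
By Jensen's inequality, $\lambda>1/2$. Now $2<\int VF\le\|V\|_{d/2s}/(\lambda S_*)$, which contradicts \eqref{eq:Vsmall} for $q$ close to $q^*$. This proves (i).

\subsection{Divergence at the mass--critical exponent}

Let $K^{(n)}$ be the sharp constant in \eqref{eq:LT} among operators of rank at most $n$. For $d\ge3$, Frank, Gontier and Lewin \cite[Theorem 6]{FGL21} proved that $K^{(n)}>K_{\rm LT}(d)$ for every $n$.

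Suppose that there are optimizers of rank at most $n$ along a sequence $q\downarrow q_c$. Write $q=(1-\lambda)q_c+\lambda\bar q$. Then
$$
1=\int\rho^q\le\Big(\int\rho^{q_c}\Big)^{1-\lambda}\Big(\int\rho^{\bar q}\Big)^\lambda\le\Big(\frac{K(q)}{K^{(n)}}\Big)^{1-\lambda}C^\lambda,
$$
so $\liminf K(q)\ge K^{(n)}$. On the other hand, testing with fixed finite-rank operators gives $\limsup K(q)\le K_{\rm LT}(d)$. This contradiction proves (ii).

\subsection{Operators of high order}

When $s>d/2+m$, every potential $0\le V\not\equiv0$ in $L^p$ creates at least $\binom{d+m}{d}$ negative eigenvalues; compare \cite{BFG24}. To see this, fix $\phi\in C_c^\infty$ with $\phi=1$ near the origin, and fix a norm on the polynomials $P$ of degree at most $m$. For large $R$,
$$
\cL_0[P\phi(\cdot/R)]\le CR^{2m+d-2s}|P|^2,\qquad\int V|P\phi(\cdot/R)|^2\ge c_V|P|^2.
$$
Thus $\cL_0-V$ is negative on a space of dimension $\binom{d+m}{d}$, and (iii) follows from Lemma \ref{lem:EL}. \qed

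\appendix

\section{Counting negative eigenvalues}\label{app:count}

Let $Q_0$ be the closure of $C_c^\infty(\R^d\setminus\{0\})$ in $Q$. It has finite codimension. Indeed, $H^s$ is dense in $Q$, and the distributions in $H^{-s}$ supported at the origin form a finite-dimensional space. If $2s<d$, this space is trivial and $Q_0=Q$.

Fix $\zeta\in C_c^\infty(\R^d\setminus\{0\})$ with $0\le\zeta\le1$ and $\zeta=1$ on $\{1/20\le|x|\le2\}$. For $k\in\Z$, put
$$
u_{(k)}(x)=2^{k(d/2-s)}\zeta(x)u(2^kx).
$$

\begin{lemma}\label{lem:cyl}
There are linear maps $\pi_k$, $k\in\Z$, from $Q_0$ to a fixed finite-dimensional space such that, for all $u\in Q_0$ and $I\subset\Z$,
\begin{gather}
\sum_{k\in I}\|u_{(k)}\|_{H^s}^2\le C\cL[u]+C\sum_{k\in I}|\pi_ku|^2,\label{eq:c1}\\
|\pi_ku-\pi_0u|^2\le C|k|\cL[u],\qquad|\pi_0u|^2\le C\cL[u]+C\int_{1<|x|<2}|u|^2.\label{eq:c2}
\end{gather}
\end{lemma}

\begin{proof}
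By density we may take $u\in C_c^\infty(\R^d\setminus\{0\})$. Define $v(t,\omega)=e^{(d/2-s)t}u(e^t\omega)$ on the cylinder $\R\times\mathbb S^{d-1}$. Let $\hat v_l(\tau)$ be the Fourier transform in $t$ of its component in the spherical harmonics of degree $l$. The Mellin diagonalization (see \cite{Yaf99}) reads
$$
\cL[u]=\sum_l\int_\R\big(\Phi_l(\tau)-\nu\big)\|\hat v_l(\tau)\|^2\,d\tau,\qquad\Phi_l(\tau)=2^{2s}\left|\frac{\Gamma\big(\frac{l+d/2+s+i\tau}2\big)}{\Gamma\big(\frac{l+d/2-s+i\tau}2\big)}\right|^2.
$$
It holds for all $s>0$. Indeed, in degree $l$ the Fourier transform is a Hankel transform of order $\alpha=l+d/2-1$. Its Mellin multiplier is $2^z\Gamma(\frac{\alpha+1+z}2)/\Gamma(\frac{\alpha+1-z}2)$, and we continue analytically to $\operatorname{Re}z=s$.

For each $l$, the function $\Phi_l-\nu$ is positive for $\tau\ne0$, and it is at least $c_l\tau^2$ for $|\tau|\le1$. If $\nu=0$, this holds because the poles of $\Gamma$ are real and simple. If $\nu>0$, it follows from $\Phi_l(0)\ge\Phi_0(0)=\cC_{d,s}$ and the formula
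$$
|\Gamma(x+iy)|^2=\Gamma(x)^2\prod_{n\ge0}\Big(1+\frac{y^2}{(x+n)^2}\Big)^{-1},\qquad x>0.
$$
By Stirling's formula, $\Phi_l(\tau)\sim|l+i\tau|^{2s}$ at infinity. Hence there is $L$ such that $\Phi_l(\tau)-\nu\ge c(1+l^2+\tau^2)^s$ outside the set $\{l\le L,\ |\tau|\le1\}$.

Let $v_1$ be the part of $v$ corresponding to this set, and let $v_2=v-v_1$. For an integer $m\ge s$, we obtain on the cylinder
$$
\|v_2\|_{H^s}^2+\|\partial_tv_1\|_{H^m}^2\le C\cL[u].
$$
Define $\pi_ku=v_1(k\log2,\cdot)$, a combination of spherical harmonics of degree at most $L$.

The norm $\|u_{(k)}\|_{H^s}$ is comparable to the $H^s$ norm of $\zeta(e^t\omega)v(t+k\log2,\omega)$. We decompose $v=v_2+(v_1-\pi_ku)+\pi_ku$. We bound the first term by the analogue of \eqref{eq:loc} on the cylinder, and the second by Poincar\'e's inequality in $t$. This gives \eqref{eq:c1}.

The first bound in \eqref{eq:c2} is the Cauchy--Schwarz inequality for $\int\partial_tv_1\,dt$. For the second, compare $\pi_0u$ with $v_1=v-v_2$ on $0<t<\log2$.
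\end{proof}

Let $2s<d$ and $\gamma\in\cK$. We apply Lemma \ref{lem:cyl} with $I=\{0\}$, together with $\int_{1<|x|<2}\rho_\gamma\le C\cE(\gamma)^\theta\le C(\cE(\gamma)+1)$. After scaling, this gives
\begin{equation}\label{eq:reg}
\cE_0\big(\zeta(\cdot/D)\,\gamma\,\zeta(\cdot/D)\big)\le C\big(\cE(\gamma)+D^{-2s}\big)\qquad\text{for all }D>0.
\end{equation}

The next lemma follows the method of Birman and Solomyak \cite{BS80}. Related bounds appear in \cite{DFLNN24} for the Hardy operator and in \cite{BFG24} for $2s\ge d$.

\begin{lemma}\label{lem:count}
Let $0\le V\in L^p$, $D>0$ and $Y_k=(2^kD)^{2s-d/p}\|V\|_{L^p(2^kD<|x|<2^{k+1}D)}$. There is $c_1>0$, depending only on $d,s,\nu,\bar q$, with the following property. If $k_0\ge1$ and $\sum_{|k|>k_0}|k|Y_k\le c_1$, then $\cL-V$ has at most
$$
Ck_0+C\sum_{|k|\le k_0}Y_k^{d/2s}
$$
negative eigenvalues. If $2s<d$, the last sum may be replaced by $\int V^{d/2s}$.
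\end{lemma}

\begin{proof}
By scaling, let $D=1$. Put $V_k(x)=2^{2sk}V(2^kx)\one(1<|x|<2)$. Then $\|V_k\|_p=Y_k$ and
$$
\int V|u|^2=\sum_k\int V_k|u_{(k)}|^2.
$$
We first require that $u\in Q_0$ and $\pi_ku=0$ for $|k|\le k_0$. These are at most $Ck_0$ linear conditions. By Lemma \ref{lem:cyl},
$$
\sum_{|k|\le k_0}\|u_{(k)}\|_{H^s}^2\le C\cL[u],\qquad\|u_{(k)}\|_{H^s}^2\le C|k|\cL[u]\quad(|k|>k_0).
$$
If $c_1$ is small, the Sobolev inequality gives $\sum_{|k|>k_0}\int V_k|u_{(k)}|^2\le\frac12\cL[u]$.

Now let $|k|\le k_0$, $\delta>0$ and $E=1+Y_k$. Regard $u_{(k)}$ as a function on a fixed large torus, and require that its Fourier coefficients of frequency at most $E^{1/2s}$ vanish. These $O(E^{d/2s})$ conditions give $E\|u_{(k)}\|_2^2\le C\|u_{(k)}\|_{H^s}^2$. By \eqref{eq:weak} with $\nu=0$, a further $CE^{-\kappa}(Y_k/\delta)^p\le C_\delta E^{d/2s}$ conditions give
$$
\int V_k|u_{(k)}|^2\le\delta\big(\cL_0[u_{(k)}]+E\|u_{(k)}\|_2^2\big)\le C\delta\|u_{(k)}\|_{H^s}^2.
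$$
If $2s<d$, the CLR inequality gives the same bound with $C_\delta\int V_k^{d/2s}$ conditions, and $\sum_k\int V_k^{d/2s}=\int V^{d/2s}$.

For a small fixed $\delta$, we thus have $\int V|u|^2\le\cL[u]$ on a subspace of the asserted codimension.
\end{proof}

\section{An IMS formula with an error of surface order}\label{app:IMS}

Localization formulas for $(-\Delta)^s$ of arbitrary order appear in \cite{LNP16}. The version below uses $\gamma\le1$ to obtain an error that involves neither $\Tr\gamma$ nor the energy inside $B(x_0,R)$.

\begin{lemma}\label{lem:IMS}
Let $\gamma\in\cK$, $x_0\in\R^d$, $R>0$ and $n\in\mathbb N$. Let $0\le\phi\le1$ be smooth with $\phi=1$ on $\{|x-x_0|\ge R\}$. There are smooth $\chi,\eta\ge0$ with $\chi^2+\eta^2=1$, such that $\eta=0$ on $B(x_0,R)$, $\eta=1$ outside $B(x_0,2R)$, and
\begin{multline*}
\cE(\chi\gamma\chi)+\cE(\eta\gamma\eta)-\cE(\gamma)+\int_{\{\chi\eta\ne0\}}\rho_\gamma^q\\
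\le\frac Cn\Big(\cE(\phi\gamma\phi)+\int_{|x-x_0|>R}\rho_\gamma^q\Big)+Cn^{d-1+2s}R^{-2s}.
\end{multline*}
\end{lemma}

\begin{proof}
We may assume that $\cE(\phi\gamma\phi)<\infty$.

\medskip
\noindent\textbf{Step 1} (The layers). Let $I=[R,5R/4]$ if $|x_0|\ge3R/2$, and $I=[7R/4,2R]$ otherwise. With $D=R+|x_0|$, the shell $\Omega=\{|x-x_0|\in I\}$ is contained in $\{D/20\le|x|\le2D\}$. Put $G=\phi\gamma^{1/2}$ if $\nu=0$, and $G=\zeta(\cdot/D)\phi\gamma^{1/2}$ if $\nu>0$. Then $\|G\|_{\rm op}\le1$ and $\one_\Omega G=\one_\Omega\gamma^{1/2}$. By \eqref{eq:reg},
\begin{equation}\label{eq:G}
\|\cL_0^{1/2}G\|_{\HS}^2\le C\big(\cE(\phi\gamma\phi)+R^{-2s}\big).
\end{equation}

Let $w=R/(40n)$. Choose $n$ layers $\Sigma_i=\{r_i\le|x-x_0|\le r_i+w\}$ whose $3w$-neighborhoods are disjoint and contained in $\Omega$. Fix a smooth nondecreasing function $\varphi$, equal to $0$ on $(-\infty,0]$ and to $\pi/2$ on $[1,\infty)$. Define
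$$
\chi_i=\cos\varphi\Big(\frac{|x-x_0|-r_i}w\Big),\qquad\eta_i=\sin\varphi\Big(\frac{|x-x_0|-r_i}w\Big).
$$

\noindent\textbf{Step 2} (The localization error). Let $\psi=\Delta^m\psi_0$, where $2m>s$ and $0\ne\psi_0\in C_c^\infty(B(0,1))$ is radial. Put $\psi_{b,z}=b^{-d/2}\psi((\cdot-z)/b)$. After multiplying $\psi$ by a constant, Plancherel's theorem gives Calder\'on's formula
$$
\cL_0[u]=\int_0^\infty\!\!\int_{\R^d}|\langle\psi_{b,z},u\rangle|^2\,\frac{dz\,db}{b^{d+2s+1}}.
$$
If $B(z,b)$ does not meet $\Sigma_i$, then $(\chi_i,\eta_i)$ equals $(1,0)$ or $(0,1)$ on the whole ball. Such pairs $(b,z)$ do not contribute to the localization error, and neither does the Hardy potential. Thus, for $u\in H^s$,
\begin{equation}\label{eq:R}
\cL[\chi_iu]+\cL[\eta_iu]-\cL[u]\le\cR_i[u],
\end{equation}
where
$$
\cR_i[u]:=\iint_{\operatorname{dist}(z,\Sigma_i)<b}\Big(|\langle\psi_{b,z},\chi_iu\rangle|^2+|\langle\psi_{b,z},\eta_iu\rangle|^2\Big)\frac{dz\,db}{b^{d+2s+1}}.
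$$
The part $b>w$ of $\cR_i$ is a bounded form on $L^2$. The part $b\le w$ depends only on $u|_\Omega$, so it is bounded on $Q$ by Lemma \ref{lem:cyl}. Hence \eqref{eq:R} extends to all $u\in Q$. We now sum it over $u=\gamma^{1/2}e_j$.

\medskip
\noindent\textbf{Step 3} (Scales $b>w$). Since $\gamma\le1$ and $\chi_i^2+\eta_i^2=1$, the sum of the integrands is at most $\|\psi\|_2^2$. The relevant centers $z$ fill a volume at most $Cb(R+b)^{d-1}$. These scales therefore contribute at most
$$
C\int_w^\infty\frac{(R+b)^{d-1}}{b^{d+2s}}\,db\le CR^{d-1}w^{1-d-2s}=Cn^{d-1+2s}R^{-2s}.
$$

\noindent\textbf{Step 4} (Scales $b\le w$). Choose smooth functions $\vartheta_i$ that equal $1$ on the $2w$-neighborhood of $\Sigma_i$, are supported in its $3w$-neighborhood, and satisfy $|\partial^\alpha\vartheta_i|\le C_\alpha w^{-|\alpha|}$. By Calder\'on's formula, these scales contribute at most the sum of $\|\cL_0^{1/2}f_iG\|_{\HS}^2$ over the two choices $f_i=\chi_i\vartheta_i$ and $f_i=\eta_i\vartheta_i$.

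Let $P=\one(-\Delta\le w^{-2})$ and write $G=PG+(1-P)G$. For the low frequencies,
$$
\|\cL_0^{1/2}f_iPG\|_{\HS}^2\le\|\cL_0^{1/2}f_iP\|_{\HS}^2\le Cw^{-d}\big(\cL_0[f_i]+w^{-2s}\|f_i\|_2^2\big)\le CR^{d-1}w^{1-d-2s},
$$
because the support of $f_i$ has volume at most $CwR^{d-1}$. For the high frequencies, \eqref{eq:loc} and $w^{-2s}(1-P)\le\cL_0(1-P)$ give
$$
\sum_{i=1}^n\|\cL_0^{1/2}f_i(1-P)G\|_{\HS}^2\le C\|\cL_0^{1/2}G\|_{\HS}^2.
$$

Combining these bounds with \eqref{eq:G}, we arrive at
$$
\sum_{i=1}^n\big(\cE(\chi_i\gamma\chi_i)+\cE(\eta_i\gamma\eta_i)-\cE(\gamma)\big)\le C\cE(\phi\gamma\phi)+Cn^{d+2s}R^{-2s}.
$$
Moreover, $\sum_i\int_{\Sigma_i}\rho_\gamma^q\le\int_{|x-x_0|>R}\rho_\gamma^q$. We add these two inequalities and choose an index $i$ whose term is at most the average.
\end{proof}

\end{document}
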